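\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3.4cm,bottom=3.4cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ro}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\dimi}{\underline{\dim}}
\newcommand{\Ei}{\underline{E}}

\begin{document}

\title[Dilated and sampled Gibbs capacities]{Dilated and sparsely sampled Gibbs capacities: a short proof of the Barral--Seuret theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
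Barral and Seuret computed the singularity spectrum and the $L^q$-spectrum of the random capacity obtained from a Gibbs capacity by a dilation followed by a sparse sampling, and found the exponents at which the multifractal formalism holds. In this article we give a short proof of their theorem, which uses no ubiquity theorem and no earlier result on the sampling. It rests on classical thermodynamic formalism, two Borel--Cantelli estimates, and one measure defined by concatenating words.
\end{abstract}

\maketitle

\section{Introduction}

Erasing at random most of the weights of a dyadic tree may deeply change its multifractal structure. The basic example is given by Jaffard's lacunary wavelet series \cite{Jaffard}, where all the weights of one generation are initially equal. Barral and Seuret studied trees weighted by a Gibbs capacity, first in \cite{BS2020}, and then in \cite{BS2023}, where the weights are made redundant before being sampled. Redundancy produces a singularity spectrum with up to five phases, and a failure of the multifractal formalism. Such a failure also occurs for the lacunary series on Cantor sets of Esser and Vedel \cite{EV}. The aim of this article is to give a direct proof of the main theorem of \cite{BS2023}.

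\smallskip

Let us describe the model. A \emph{capacity} is a non-negative function on the Borel subsets of $[0,1]^d$ which is monotone for inclusion. Let $\D_j$ be the family of closed dyadic subcubes of $[0,1]^d$ of side $2^{-j}$, and let $\D=\bigcup_{j\ge0}\D_j$. A cube $I\in\D_j$ has \emph{generation} $g(I)=j$. We write $3I$ for the union of the cubes of $\D_j$ that meet $I$, and, for $s\in[0,1]$, we write $I^s$ for the cube of $\D_{\lfloor sj\rfloor}$ that contains $I$.

\begin{definition}
Let $\eta\in(0,1)$, and let $(p_J)_{J\in\D}$ be independent Bernoulli variables with $\mathbb P(p_J=1)=2^{-d(1-\eta)g(J)}$. The cube $J$ is a \emph{survivor} if $p_J=1$. Given a capacity $\mu$ and $\ro\in(0,1]$, set
$$
\M_{\ro,\eta}(\mu)(E)=\sup\big\{p_J\,\mu(J^{\ro\eta}):\ J\in\D,\ J\subset E\big\}\qquad(\sup\emptyset=0).
$$
\end{definition}

This is the capacity $\M(S_\eta(D_{\ro\eta}\mu))$ of \cite{BS2023}, since the monotonicity of $\mu$ gives $D_{\ro\eta}\mu(J)=\mu(J^{\ro\eta})$ for every $J\in\D$.

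\smallskip

Let $\M$ be a capacity which is positive on all dyadic cubes. Its lower local dimension at $x$ and its level sets are
$$
\dimi(\M,x)=\liminf_{r\to0^+}\frac{\log \M(B(x,r)\cap[0,1]^d)}{\log r},\qquad \Ei_\M(H)=\{x:\dimi(\M,x)=H\}.
$$
Its \emph{singularity spectrum} and its \emph{$L^q$-spectrum} are
$$
\si_\M(H)=\dim\Ei_\M(H),\qquad \tau_\M(q)=\liminf_{j\to\infty}\frac{-1}{j}\log_2\sum_{I\in\D_j}\M(3I)^q .
$$
Here $\dim$ is the Hausdorff dimension and $\dim\emptyset=-\infty$, so a negative upper bound for the dimension of a set means that the set is empty. The \emph{multifractal formalism} holds at $H$ if $\si_\M(H)=\tau_\M^*(H)$, where $F^*(H)=\inf_{q\in\R}(qH-F(q))$.

\begin{definition}
Let $\nu$ be the Gibbs measure on $[0,1]^d$ of a $\Z^d$-periodic H\"older potential $\varphi$, for the map $x\mapsto 2x \bmod \Z^d$, and let $\gamma>0$. A capacity $\mu$ is a \emph{Gibbs capacity} if $\mu(I)/\nu(I)^\gamma$ is bounded away from $0$ and $\infty$ on $\D$. It is \emph{multifractal} if $\varphi$ is not cohomologous to a constant.
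\end{definition}

Only the values of $\mu$ on $\D$ enter the construction, and $\tau_\mu$ and $\si_\mu$ are understood to be the spectra of $\nu^\gamma$.

\smallskip

The analysis of $\M_{\ro,\eta}(\mu)$ in \cite{BS2023}, which is the only one we know of, has two substantial inputs. The increasing part of the spectrum comes from adapted versions of the heterogeneous ubiquity theorems \cite[Theorems 2.2 and 2.7]{BSubi}, followed by an optimisation in two parameters. The decreasing part comes from \cite[Theorem 5(1)]{BS2020}, which controls the approximation rate by the survivors for uncountably many measures at once. The $L^q$-spectrum is obtained by separate probabilistic arguments.

We use neither input. To each cube $I$ we attach a number $t_I\in[\eta,1]$ which records the generation of the largest survivor in $3I$. Up to subexponential factors,
\begin{itemize}
\item the value of $\M_{\ro,\eta}(\mu)$ on $3I$ is $\mu(I^{\ro t_I})$;
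\item the cubes $I\in\D_j$ with $t_I\le t$ carry at most a proportion $2^{-dj(1-t)}$ of each partition sum of $\mu$.
\end{itemize}
The second property is a first moment estimate. It gives at the same time the lower bound for the $L^q$-spectrum, the upper bound for the increasing part of the singularity spectrum, and the lower bound for its decreasing part. The increasing part is bounded from below with an explicit measure. It is easy to write down because, at \emph{every} large generation $k$, the survivors visit \emph{every} cube of generation slightly less than $\eta k$. A general ubiquity theorem has to work under much weaker assumptions.

\section{Statement of the main result}

From now on $\mu$ is a multifractal Gibbs capacity and $\eta\in(0,1)$. We write $\tau=\tau_\mu$, $\si=\si_\mu$, and
$$
H_{\min}=\tau'(+\infty),\qquad H_0=\tau'(0),\qquad H_{\max}=\tau'(-\infty).
$$
The standard properties of $\tau$ and $\si$ are listed in Section~\ref{sec-gibbs}.

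\subsection{The spectra of $\M_{\ro,\eta}(\mu)$}
For $\ro\in(0,1]$, set
$$
T(q)=\ro\tau(q)-d(1-\ro),\qquad f(u)=\ro\si(u)+d(1-\ro).
$$
The statement involves the following parameters.
\begin{itemize}
\item $q_\ro>0$ is the zero of the increasing function $T$, and $H_\ro=\tau'(q_\ro)\in(H_{\min},H_0)$.

\smallskip
\item On $[H_{\min},H_0]$, let $\lambda=\si/f$ (with $\lambda\equiv1$ if $\ro=1$) and $\theta_\ro(u)=\ro u\lambda(u)$. The function $\lambda$ is continuous and non-decreasing, with $\lambda(H_0)=1$, and $\theta_\ro$ is strictly increasing.

\smallskip
\item $H_{\ro,\eta}$ is the least $u\in[H_{\min},H_0]$ such that $\lambda(u)\ge\eta$, that is, such that $\si(u)\ge\frac{d(1-\ro)}{1/\eta-\ro}$. Finally, $H_*=\max(H_\ro,H_{\ro,\eta})$.
\end{itemize}
Since $\si(u)=qu-\tau(q)$ when $u=\tau'(q)$, one has
\begin{equation}\label{fT}
f(u)=\ro qu-T(q)\quad\text{when }u=\tau'(q).
\end{equation}
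In particular $f(H_\ro)=\ro q_\ro H_\ro$, so that $q_\ro=\si(H_\ro)/\theta_\ro(H_\ro)$.

\begin{definition}\label{defD}
Let $D=D_{\mu,\ro,\eta}$ be equal to $-\infty$ outside $[\ro\eta H_{\min},\ro H_{\max}]$, and set
$$
D(H)=\left\{\begin{array}{lll}
\si(H/\ro\eta)&\text{if }\ \ro\eta H_{\min}\le H<\ro\eta H_{\ro,\eta}&\text{(phase 1)},\\[2pt]
\eta f(H/\ro\eta)&\text{if }\ \ro\eta H_{\ro,\eta}\le H<\ro\eta H_*&\text{(phase 2)},\\[2pt]
q_\ro H&\text{if }\ \ro\eta H_*\le H<\theta_\ro(H_*)&\text{(phase 3)},\\[2pt]
\si(\theta_\ro^{-1}(H))&\text{if }\ \theta_\ro(H_*)\le H<\ro H_0&\text{(phase 4)},\\[2pt]
\si(H/\ro)&\text{if }\ \ro H_0\le H\le\ro H_{\max}&\text{(phase 5)}.
\end{array}\right.
$$
Also, set $I_{\ro,\eta}=[\ro\eta H_{\ro,\eta},\theta_\ro(H_\ro)]\cup\{\ro H_0\}$ if $H_{\ro,\eta}\le H_\ro$, and $I_{\ro,\eta}=\{\ro H_0\}$ otherwise.
\end{definition}

This single formula contains the three cases of \cite[Definition 2.2]{BS2023}. In their case (1), $H_{\ro,\eta}=H_{\min}$ and phase 1 is empty. In case (2a), $H_{\ro,\eta}<H_\ro=H_*$. In case (2b), $H_*=H_{\ro,\eta}\ge H_\ro>H_{\min}$, so $\lambda(H_*)=\eta$ and phases 2 and 3 are empty. The set $I_{\ro,\eta}$ is also that of \cite{BS2023}; its interval reduces to a point when $H_{\ro,\eta}=H_\ro$.

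\begin{theorem}[Barral and Seuret]\label{main}
With probability $1$, for every $\ro\in(0,1]$, the capacity $\M=\M_{\ro,\eta}(\mu)$ has the following properties.
\begin{enumerate}
\item $\si_\M=D_{\mu,\ro,\eta}$.
\item $\tau_\M(q)=T(q)$ if $q<q_\ro$, and $\tau_\M(q)=\eta T(q)$ if $q\ge q_\ro$.
\item If $\ro<1$, the multifractal formalism holds on $I_{\ro,\eta}$ and fails at every other point of $[\ro\eta H_{\min},\ro H_{\max}]$. If $\ro=1$, it holds everywhere.
\end{enumerate}
\end{theorem}

For $\ro<1$ this is the main theorem of \cite{BS2023} (Theorem 2.4 there). The case $\ro=1$ is their Theorem 2.1, with the endpoint $H_{\max}$ included; it needs no separate argument here. We do not consider the range $\ro>1$.

\subsection{Origin of the arguments}
Several ideas below are borrowed. The quantity $\min(\si(u),tf(u))$ is the dimension found in \cite{BSubi}, with approximation rate $1/t$, and the optimal pairs $(u,t)$ of Section~\ref{sec-param} are those of \cite{BS2023}. Item (1) of Lemma~\ref{sampling} is the covering lemma of \cite{BS2020}. The use of first moments for the $L^q$-spectrum, and of badly approximated points for the decreasing part, also comes from \cite{BS2020,BS2023}. Discarding the smaller exponents by means of the upper bound is a standard device, used in \cite{Jaffard,BS2023}. Cantor constructions along sparse scales are classical in Diophantine approximation; see \cite{FST} for a symbolic one involving Gibbs measures. Other mass transference principles have been simplified by means of Hausdorff content in \cite{EB,He}, a method that is not used here.

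The contribution of this article is the reduction of the theorem to Lemma~\ref{sampling}, the dichotomy which replaces the optimisation in Proposition~\ref{upper}, and the direct construction of Proposition~\ref{cantor}.

\subsection{Organisation of the article}
Section~\ref{sec-prelim} collects the classical facts we need and proves the two estimates on the sampling. Section~\ref{sec-proof}, in which the sampling is frozen, contains the proof of Theorem~\ref{main}.

\section{Gibbs capacities and the random sampling}\label{sec-prelim}

\subsection{Notations and two dimension estimates}
Let $\Sigma_j$ be the set of words of length $j$ on the alphabet $\{0,1\}^d$, let $\Sigma$ be the set of infinite words, and let $\pi:\Sigma\to[0,1]^d$ be the binary coding map. A word $w\in\Sigma_j$ defines a cylinder $[w]\subset\Sigma$ and a cube $I_w=\pi([w])\in\D_j$. The prefix of length $j$ of $\omega$ is $\omega|j$. For each $x$ we fix a coding $\omega\in\pi^{-1}(x)$ and put $I_j(x)=I_{\omega|j}$. For any coding $\omega$ of $x$, the set $3I_{\omega|j}$ lies between the traces on $[0,1]^d$ of two balls centred at $x$ with radii comparable to $2^{-j}$. Hence
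$$
\dimi(\M,\pi(\omega))=\liminf_{j\to\infty}\frac{-1}{j}\log_2\M(3I_{\omega|j}).
$$

For quantities attached to the generation $j$, we write $A\lesssim B$ if $A\le2^{o(j)}B$ as $j\to\infty$, and $A\simeq B$ if $A\lesssim B\lesssim A$. The term $o(j)$ is always uniform over the cubes or words of generation $j$. The letter $C$ denotes constants depending only on $d$, $\eta$ and $\mu$.

Lower bounds for dimensions come from the mass distribution principle \cite[Chapter 4]{Falconer}. Since a set of diameter at most $2^{-j}$ meets at most $3^d$ cubes of $\D_j$, it takes the following form.
\begin{itemize}
\item[(MD)] If $m$ is a probability measure on $\Sigma$ with $m([w])\lesssim2^{-j\alpha}$ for $w\in\Sigma_j$, then every set of dimension less than $\alpha$ is negligible for $\pi_*m$.
\end{itemize}
Upper bounds come from the usual covering argument.

\begin{lemma}\label{cover}
Let $c:\D\to[0,\infty)$ satisfy $\sum_{I\in\D_j}c(I)\lesssim2^{-j\beta}$. For every $h\in\R$,
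$$
\dim\Big\{x:\ \limsup_{j\to\infty}\frac1j\log_2c(I_j(x))\ge-h\Big\}\le h-\beta.
$$
\end{lemma}

\begin{proof}
Let $\ep>0$. For infinitely many $j$, a point of this set lies in a cube $I\in\D_j$ with $c(I)\ge2^{-j(h+\ep)}$. The number of such cubes is $\lesssim2^{j(h+\ep-\beta)}$. So the set is empty if $h+\ep<\beta$, and has dimension at most $h+\ep-\beta$ otherwise.
\end{proof}

\subsection{Classical properties of Gibbs capacities}\label{sec-gibbs}
Let $P(\varphi)$ be the pressure of $\varphi$, and $\psi=\gamma(P(\varphi)-\varphi)/\log2$. The Gibbs property \cite{Bowen} reads
\begin{equation}\label{gibbs}
\Big|\log_2\mu(I)+\sum_{k=0}^{j-1}\psi(2^kx)\Big|\le C\qquad(I\in\D_j,\ x\in I).
\end{equation}
As $\psi$ is bounded and periodic, it implies
\begin{align}
|\log_2\mu(I)-\log_2\mu(I')|&\le C(1+|g(I)-g(I')|)&&\text{if }I\cap I'\ne\emptyset,\label{lip}\\
|\log_2\mu(I_{vw})-\log_2\mu(I_v)-\log_2\mu(I_w)|&\le C&&\text{for all finite words }v,w.\label{qb}
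\end{align}
In particular $|\log_2\mu(I)|\le C(1+g(I))$. For $\mu$ we only use the dyadic local dimension $\dimi(\mu,x)=\liminf_j\frac{-1}{j}\log_2\mu(I_j(x))$, which is that of $\nu^\gamma$ by \eqref{lip}.

We take the following facts from the thermodynamic formalism \cite{Bowen,Ruelle,PW}. Entropies $h(m)$ are in base $2$, and $\psi$ is identified with $\psi\circ\pi$.
\begin{itemize}
\item For $q\in\R$, $\sum_{I\in\D_j}\mu(I)^q\simeq2^{-j\tau(q)}$. The function $\tau$ is analytic and strictly concave, $\tau(0)=-d$, and $0<H_{\min}<H_{\max}<\infty$.

\smallskip
\item One has $\si=\tau^*$. This function is non-negative, continuous and strictly concave on $[H_{\min},H_{\max}]$, and equals $-\infty$ elsewhere. If $u=\tau'(q)$, then $\si(u)=qu-\tau(q)$ and $\si'(u)=q$. The maximum of $\si$ is $\si(H_0)=d$.

\smallskip
\item Every shift-invariant probability measure $m$ on $\Sigma$ satisfies $\tau(q)\le q\int\psi\,dm-h(m)$. Equality holds for an ergodic measure $m_q$ such that $\int\psi\,dm_q=\tau'(q)$.
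\end{itemize}

Each cube of generation $\lfloor sj\rfloor$ contains $2^{d(j-\lfloor sj\rfloor)}$ cubes of $\D_j$. So, for each $q$ and uniformly in $s\in[0,1]$,
\begin{equation}\label{partition}
\sum_{I\in\D_j}\mu(I^s)^q\simeq2^{j(d(1-s)-s\tau(q))}.
\end{equation}
Applying Lemma~\ref{cover} with $c=\mu^q$ and $h=qu$, and optimising over $q\ge0$ or over $q\le0$, one also gets
\begin{equation}\label{mulevels}
\begin{aligned}
\dim\{x:\dimi(\mu,x)\le u\}&\le\si(u)\quad\text{if }u\le H_0,\\
\dim\{x:\dimi(\mu,x)\ge u\}&\le\si(u)\quad\text{if }u\ge H_0.
\end{aligned}
\end{equation}

The next lemma is standard. We include its proof to cover the two endpoints.

\begin{lemma}\label{measure}
For every $u\in[H_{\min},H_{\max}]$ there is a probability measure $m$ on $\Sigma$ such that, uniformly over the words $w\in\Sigma_j$ with $m([w])>0$,
$$
m([w])\lesssim2^{-j\si(u)}\qquad\text{and}\qquad\mu(I_w)\simeq2^{-ju}.
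$$
\end{lemma}

\begin{proof}
We first find an ergodic measure $m'$ with $\int\psi\,dm'=u$ and $h(m')\ge\si(u)$. If $u=\tau'(q)$, take $m'=m_q$. If $u=H_{\min}$ or $u=H_{\max}$, let $m_\infty$ be a weak$^*$ accumulation point of $m_q$ as $q\to+\infty$ or $q\to-\infty$ respectively. Then $\int\psi\,dm_\infty=u$, and $h(m_\infty)\ge\si(u)$ by upper semicontinuity of the entropy \cite[Theorem 8.2]{Walters}. The inequalities $\tau(q)\le q\int\psi\,dm$, $q\in\R$, show that $\int\psi\,dm\in[H_{\min},H_{\max}]$ for every invariant $m$. Hence $\psi$ has integral $u$ for almost every ergodic component of $m_\infty$. The entropy of $m_\infty$ is the average of the entropies of its components \cite[Theorem 8.4]{Walters}, so one of them can serve as $m'$.

By \eqref{gibbs} and the theorems of Birkhoff and Shannon--McMillan--Breiman, for $m'$-almost every $\omega$,
$$
\frac{-1}{j}\log_2\mu(I_{\omega|j})\to u\qquad\text{and}\qquad\frac{-1}{j}\log_2m'([\omega|j])\to h(m').
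$$
By Egorov's theorem, both convergences are uniform on a set $K$ with $m'(K)>0$. Take $m=m'(\,\cdot\,\cap K)/m'(K)$.
\end{proof}

\subsection{Distribution of the survivors}

\begin{definition}
For $j\ge1$ and $I\in\D_j$, let $\kappa_I$ be the least integer $k\ge j$ such that $3I$ contains a survivor of generation at most $k$. Set
$$
t_I=\min(1,\eta\kappa_I/j)\in[\eta,1].
$$
\end{definition}

The possible values of $t_I$, for $I\in\D_j$, form a deterministic set $V_j$ which contains $\eta$ and has $O(j)$ elements. The following lemma is all we need to know about the sampling. It does not involve $\ro$.

\begin{lemma}\label{sampling}
With probability $1$:
\begin{enumerate}
\item For all large $k$, every cube of generation $b(k):=\lfloor\eta k-\sqrt k\rfloor$ contains a survivor of generation $k$.
\item For every $q\in\R$, uniformly in $s\in[0,1]$ and $t\in[\eta,1]$,
\begin{equation}\label{master}
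\sum_{I\in\D_j:\ t_I\le t}\mu(I^s)^q\ \lesssim\ 2^{-dj(1-t)}\sum_{I\in\D_j}\mu(I^s)^q .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A given cube of generation $b(k)$ contains no survivor of generation $k$ with probability
$$
\big(1-2^{-d(1-\eta)k}\big)^{2^{d(k-b(k))}}\le\exp\big(-2^{\sqrt k}\big).
$$
There are at most $2^{dk}$ such cubes, so the Borel--Cantelli lemma applies.

(2) Let $I\in\D_j$ and $t<1$. If $t_I\le t$, then $3I$ contains a survivor of generation at most $tj/\eta$. Since $3I$ contains at most $3^d2^{d(k-j)}$ cubes of generation $k$,
$$
\mathbb P(t_I\le t)\le\sum_{k\le tj/\eta}3^d\,2^{d(k-j)}\,2^{-d(1-\eta)k}\le C\,2^{-dj(1-t)} .
$$
The last bound is trivially valid for $t=1$. Fix a rational $q$. By Markov's inequality, the left-hand side of \eqref{master} exceeds $Cj^4$ times the right-hand side with probability at most $j^{-4}$. At generation $j$ it suffices to consider $t\in V_j$ and the $j+1$ values of $\lfloor sj\rfloor$, that is $O(j^2)$ inequalities. By the Borel--Cantelli lemma, \eqref{master} holds almost surely for all rational $q$. Finally, replacing $q$ by $q'$ changes each term $\mu(I^s)^q$ by a factor between $2^{-Cj|q-q'|}$ and $2^{Cj|q-q'|}$. So \eqref{master} extends to all real $q$.
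\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

Fix an outcome of the sampling for which Lemma~\ref{sampling} holds, and fix $\ro\in(0,1]$. By item (1) of that lemma, $\M=\M_{\ro,\eta}(\mu)$ is positive on every dyadic cube.

\subsection{The weights of $\M$}

\begin{lemma}\label{weights}
For $I\in\D_j$, one has $\M(3I)\simeq\mu(I^{\ro t_I})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{sampling}(1), $\kappa_I\le j/\eta+O(\sqrt j)$, so $\eta\kappa_I=t_Ij+O(\sqrt j)$. Let $J\subset3I$ be a survivor, and let $y\in J$ have no dyadic coordinate, so that $J^{\ro\eta}=I_{\lfloor\ro\eta g(J)\rfloor}(y)$. Since $3I$ contains no cube of generation less than $j-1$, one has $g(J)\ge\kappa_I-1$. Moreover $g(J)\le\kappa_I$ for at least one $J$. By monotonicity and \eqref{lip},
$$
\mu(J^{\ro\eta})\lesssim\mu\big(I_j(y)^{\ro t_I}\big),
$$
with $\simeq$ for at least one $J$. The cube $I_j(y)$ meets $I$, so their ancestors meet, and \eqref{lip} gives $\mu(I_j(y)^{\ro t_I})\simeq\mu(I^{\ro t_I})$.
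\end{proof}

As $\eta\le t_I\le1$, it follows that for every $x\in[0,1]^d$,
\begin{equation}\label{sandwich}
\ro\eta\,\dimi(\mu,x)\le\dimi(\M,x)\le\ro\,\dimi(\mu,x).
\end{equation}

\subsection{The $L^q$-spectrum}
Since $T(q)$ has the sign of $q-q_\ro$, item (2) of Theorem~\ref{main} is the equality $\tau_\M=\min(\eta T,T)$ in the next statement.

\begin{proposition}\label{Lq}
For all $q\in\R$ and $t\in[\eta,1]$,
\begin{equation}\label{truncated}
\sum_{I\in\D_j:\ t_I\le t}\M(3I)^q\lesssim2^{-j\min(\eta T(q),\,tT(q))}.
\end{equation}
Moreover $\tau_\M=\min(\eta T,T)$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{weights}, and then \eqref{master} and \eqref{partition} with $s=\ro t'$. Uniformly in $t'\in V_j$, this gives
$$
\sum_{I\in\D_j:\ t_I=t'}\M(3I)^q\lesssim2^{-dj(1-t')}\,2^{j(d(1-\ro t')-\ro t'\tau(q))}=2^{-jt'T(q)}.
$$
Summing over the $O(j)$ values $t'\le t$ proves \eqref{truncated}. The case $t=1$ yields $\tau_\M\ge\min(\eta T,T)$.

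Let $0<\ep<1-\eta$. By \eqref{master}, for large $j$ the cubes with $t_I>1-\ep$ carry at least half of the sum $\sum_{I\in\D_j}\mu(I^\ro)^q\simeq2^{-jT(q)}$. For these cubes, Lemma~\ref{weights} and \eqref{lip} give $\M(3I)^q\gtrsim2^{-C|q|\ep j}\mu(I^\ro)^q$. Letting $\ep\to0$, we obtain $\tau_\M(q)\le T(q)$ for every $q$.

Finally let $q\ge q_\ro>0$. In each $Q\in\D_{b(j)}$ choose a survivor $I\in\D_j$. Then $\M(3I)\ge\mu(I^{\ro\eta})\simeq\mu(Q^\ro)$, whence
$$
\sum_{I\in\D_j}\M(3I)^q\gtrsim\sum_{Q\in\D_{b(j)}}\mu(Q^\ro)^q\simeq2^{-j\eta T(q)}.
$$
So $\tau_\M(q)\le\eta T(q)$.
\end{proof}

\subsection{A parametrisation of the five phases}\label{sec-param}
To each $H\in[\ro\eta H_{\min},\ro H_{\max}]$ we attach the pair $(u,t)\in[H_{\min},H_{\max}]\times[\eta,1]$ given by the following table.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{phase}&u&t&\text{comparison}\\ \hline
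1&H/\ro\eta&\eta&\si(u)<tf(u)\\
2&H/\ro\eta&\eta&\si(u)\ge tf(u)\\
3&H_\ro&H/(\ro H_\ro)&\si(u)>tf(u)\\
4&\theta_\ro^{-1}(H)&\lambda(u)&\si(u)=tf(u)\\
5&H/\ro&1&\si(u)\le tf(u)
\end{array}
$$
In phases 1 to 4, the last column compares $\lambda(u)$ with $t$; recall that $H_*=H_\ro$ when phase 2 or phase 3 is non-empty. In phase 5 it follows from $\si\le d$. Reading the table, and using $f(H_\ro)=\ro q_\ro H_\ro$ in phase 3, one finds that in every phase
\begin{equation}\label{param}
H=\ro tu\qquad\text{and}\qquad D(H)=\min(\si(u),tf(u)).
\end{equation}
The pair $(u,t)$ depends continuously on $H$, so $D$ is continuous on its domain. The first four formulas in Definition~\ref{defD} are strictly increasing in $H$. Hence $D$ is strictly increasing on $[\ro\eta H_{\min},\ro H_0]$.

From $\si=\tau^*$ one also gets, for all $t'>0$ and $H\in\R$,
\begin{equation}\label{legendre}
(t'T)^*(H)=t'f(H/\ro t').
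\end{equation}
In phase 2, where $u<H_\ro$, the infimum defining $(\eta T)^*(H)$ can be restricted to $q\ge q_\ro$, and there $\eta T=\tau_\M$. In phase 3, $D(H)=q_\ro H-\tau_\M(q_\ro)$. Consequently,
\begin{equation}\label{phases23}
\inf_{q\ge q_\ro}\big(qH-\tau_\M(q)\big)\le D(H)\qquad\text{in phases 2 and 3}.
\end{equation}

\subsection{Upper bound for the singularity spectrum}
Let $\Ei^{\le}_\M(H)=\{x:\dimi(\M,x)\le H\}$.

\begin{proposition}\label{upper}
If $H<\ro H_0$, then $\dim\Ei^{\le}_\M(H)\le D(H)$. If $H\ge\ro H_0$, then $\dim\Ei_\M(H)\le D(H)$.
\end{proposition}

\begin{proof}
$\bullet$ \emph{Phases 1 and 5, and exponents outside the domain of $D$.} By \eqref{sandwich},
$$
\Ei^{\le}_\M(H)\subset\{x:\dimi(\mu,x)\le H/\ro\eta\}\qquad\text{and}\qquad\Ei_\M(H)\subset\{x:\dimi(\mu,x)\ge H/\ro\}.
$$
Apply \eqref{mulevels} to the first inclusion if $H<\ro\eta H_{\ro,\eta}$, and to the second one if $H\ge\ro H_0$.

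\smallskip
$\bullet$ \emph{Phases 2 and 3.} For $q>0$, Lemma~\ref{cover} with $c(I)=\M(3I)^q$ gives $\dim\Ei^{\le}_\M(H)\le qH-\tau_\M(q)$. Conclude with \eqref{phases23}.

\smallskip
$\bullet$ \emph{Phase 4.} Let $(u,t)$ be the pair attached to $H$, so that $D(H)=\si(u)=tf(u)$. Write $u=\tau'(q)$. Since $H_\ro\le u<H_0$, one has $0<q\le q_\ro$ and $T(q)\le0$.

By \eqref{mulevels}, the points with $\dimi(\mu,x)\le u$ form a set of dimension at most $\si(u)$. Let $F$ be the set of the remaining points of $\Ei^{\le}_\M(H)$, and let $x\in F$. Choose a sequence of generations $j$ along which $\frac{-1}{j}\log_2\M(3I_j(x))$ tends to $\dimi(\M,x)$. If $t_{I_j(x)}>t$ for infinitely many of them, then $\M(3I_j(x))\lesssim\mu(I_j(x)^{\ro t})$ for these generations by Lemma~\ref{weights}, and
$$
H\ge\dimi(\M,x)\ge\ro t\,\dimi(\mu,x)>\ro tu=H,
$$
which is absurd. Hence $t_{I_j(x)}\le t$ eventually along the sequence. So the weights
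$$
c(I)=\M(3I)^q\,\mathbf 1_{\{t_I\le t\}}
$$
satisfy $\limsup_j\frac1j\log_2c(I_j(x))\ge-qH$. By \eqref{truncated}, Lemma~\ref{cover} applies with $\beta=tT(q)$. Together with \eqref{fT}, it gives
$$
\dim F\le qH-tT(q)=t(\ro qu-T(q))=tf(u)=D(H).\qedhere
$$
\end{proof}

\subsection{Lower bound for the singularity spectrum}

\subsubsection{The increasing part}

\begin{proposition}\label{cantor}
Let $u\in[H_{\min},H_{\max}]$, $t\in[\eta,1]$ and $\alpha=\min(\si(u),tf(u))$. There is a probability measure $\widetilde m$ on $\Sigma$ such that $\widetilde m([w])\lesssim2^{-j\alpha}$ for $w\in\Sigma_j$, and $\dimi(\M,\pi(\omega))\le\ro tu$ for $\widetilde m$-almost every $\omega$.
\end{proposition}

\begin{proof}
Let $m$ be the measure given by Lemma~\ref{measure} for $u$. Take integers $0=j_0<j_1<\cdots$ with $j_{i-1}/j_i\to0$, and set, for $i\ge1$,
$$
k_i=\lceil tj_i/\eta\rceil,\qquad b_i=b(k_i)\sim tj_i,\qquad a_i=\lfloor\ro b_i\rfloor\sim\ro tj_i.
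$$
If $(j_i)$ grows fast enough, then Lemma~\ref{sampling}(1) applies to every $k_i$, and $j_{i-1}<a_i\le b_i\le j_i\le k_i$. Let $\widetilde m$ be the law of the random word $\omega$ built as follows. Given $\omega|j_{i-1}$,
\begin{enumerate}
\item[(a)] append a word $v_i$ of length $a_i-j_{i-1}$, drawn independently of the past with probability $m([v_i])$;
\item[(b)] append $b_i-a_i$ independent uniformly distributed letters;
\item[(c)] take the first survivor $J_i\in\D_{k_i}$ contained in $I_{\omega|b_i}$, in lexicographic order, and append the $j_i-b_i$ letters for which $J_i\subset I_{\omega|j_i}$.
\end{enumerate}

\smallskip
\emph{The local dimension.} The cubes $J_i^{\ro\eta}$ and $I_{\omega|a_i}$ both contain $J_i$, and their generations differ by $o(j_i)$. Use successively \eqref{lip}, then \eqref{qb} with $j_{i-1}=o(j_i)$, and then Lemma~\ref{measure}. Almost surely,
$$
\M(3I_{\omega|j_i})\ge\mu(J_i^{\ro\eta})=2^{o(j_i)}\mu(I_{\omega|a_i})=2^{o(j_i)}\mu(I_{v_i})=2^{-\ro tuj_i+o(j_i)}.
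$$
Hence $\dimi(\M,\pi(\omega))\le\ro tu$.

\smallskip
\emph{The mass of cylinders.} Let $w\in\Sigma_j$, and suppose first that $a_i\le j\le j_i$. Keeping only the contributions of steps (a) and (b) at stage $i$, one gets
$$
-\log_2\widetilde m([w])\ge e_i(j)-o(j),\qquad\text{where }\ e_i(j)=\si(u)a_i+d\big(\min(j,b_i)-a_i\big).
$$
The function $e_i$ is concave, and at the two ends of $[a_i,j_i]$ it satisfies
$$
e_i(a_i)=\si(u)a_i\ge\alpha a_i,\qquad e_i(j_i)=tf(u)j_i+o(j_i)\ge\alpha j_i-o(j_i).
$$
Since $j_i=O(j)$, it follows that $-\log_2\widetilde m([w])\ge\alpha j-o(j)$.

Suppose now that $j_i<j<a_{i+1}$, and write $w=w'w''$ with $w'\in\Sigma_{j_i}$. Then $\widetilde m([w])=\widetilde m([w'])\,m([w''])$. By the previous case and Lemma~\ref{measure},
$$
-\log_2\widetilde m([w])\ge\alpha j_i+\si(u)(j-j_i)-o(j)\ge\alpha j-o(j).\qedhere
$$
\end{proof}

Let $\ro\eta H_{\min}\le H<\ro H_0$, and apply Proposition~\ref{cantor} to the pair $(u,t)$ attached to $H$. By \eqref{param} and (MD), the measure $\pi_*\widetilde m$ is carried by $\Ei^{\le}_\M(H)$, and every set of dimension less than $D(H)$ is negligible for it. By Proposition~\ref{upper} and the strict monotonicity of $D$, this applies to each of the sets $\Ei^{\le}_\M(H-1/n)$, $n\ge1$. So $\pi_*\widetilde m$ is carried by $\Ei_\M(H)$, and $\si_\M(H)\ge D(H)$. The case $D(H)=0$ is included, since a set of full measure is not empty.

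\subsubsection{The decreasing part}
Let $H=\ro u$ with $u\in[H_0,H_{\max}]$, and let $m$ be given by Lemma~\ref{measure}. Fix $0<\ep<1-\eta$. As $\si=\tau^*$, there is $q\in\R$ with $qu-\tau(q)<\si(u)+d\ep/2$. By Lemma~\ref{measure}, $m([w])\lesssim2^{j(qu-\si(u))}\mu(I_w)^q$ for all $w\in\Sigma_j$. So \eqref{master}, with $s=1$ and $t=1-\ep$, gives
$$
m\big(\{\omega:\ t_{I_{\omega|j}}\le1-\ep\}\big)\lesssim2^{j(qu-\si(u)-\tau(q)-d\ep)}\le2^{-jd\ep/2}.
$$
By the Borel--Cantelli lemma, and since $\ep$ is arbitrary, $t_{I_{\omega|j}}\to1$ for $m$-almost every $\omega$. Lemmas~\ref{weights} and~\ref{measure} then yield $\M(3I_{\omega|j})=2^{-j\ro u+o(j)}$ for $m$-almost every $\omega$. Thus $\pi_*m$ is carried by $\Ei_\M(H)$, and (MD) gives $\si_\M(H)\ge\si(u)=D(H)$.

\smallskip
Together with Proposition~\ref{upper}, this proves item (1) of Theorem~\ref{main}.

\subsection{Validity and failure of the multifractal formalism}
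Let $H\in[\ro\eta H_{\min},\ro H_{\max}]$, and let $(u,t)$ be the pair attached to it. For every $t'\in[\eta,1]$ one has $\tau_\M\le t'T$. So, by \eqref{legendre},
\begin{equation}\label{lowerleg}
\tau_\M^*(H)\ge t'f(H/\ro t').
\end{equation}
Taking $t'=t$ gives $\tau_\M^*(H)\ge tf(u)\ge D(H)$.

\smallskip
$\bullet$ \emph{Exponents in $I_{\ro,\eta}$.} This set consists of phases 2 and 3, of the point $\theta_\ro(H_\ro)$ when $H_*=H_\ro$, and of the point $\ro H_0$. The reverse inequality $\tau_\M^*(H)\le D(H)$ follows from \eqref{phases23} in phases 2 and 3. When $H_*=H_\ro$ and $H=\theta_\ro(H_\ro)$, it follows from $\tau_\M^*(H)\le q_\ro H=\si(H_\ro)$. When $H=\ro H_0$, it follows from $\tau_\M^*(H)\le-\tau_\M(0)=d$.

\smallskip
$\bullet$ \emph{The other exponents, when $\ro<1$.} In phase 1, and in phase 5 with $u>H_0$, one has $D(H)=\si(u)<tf(u)\le\tau_\M^*(H)$. There remains phase 4 with $u>H_\ro$. In that case $t=\lambda(u)<1$, and $u=\tau'(q)$ with $q<q_\ro$. At $t'=t$, the right-hand side of \eqref{lowerleg} equals $D(H)$, and by \eqref{fT} its derivative with respect to $t'$ is
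$$
f(u)-uf'(u)=f(u)-\ro qu=-T(q)>0.
$$
Taking $t'$ slightly larger than $t$ shows that $\tau_\M^*(H)>D(H)$.

\smallskip
$\bullet$ \emph{The other exponents, when $\ro=1$.} Phase 1 is empty. In phases 4 and 5, $D(H)=\si(H)$ and $H\ge\tau'(q_\ro)$. So the infimum defining $\si(H)=\tau^*(H)$ can be restricted to $q\le q_\ro$, where $\tau=\tau_\M$, and $\tau_\M^*(H)\le D(H)$. Finally, the asymptotic slopes of $\tau_\M$ are $\eta H_{\min}$ and $H_{\max}$, so $\tau_\M^*=-\infty=D$ outside $[\eta H_{\min},H_{\max}]$.

\smallskip
This proves item (3) and completes the proof of Theorem~\ref{main}.\qed

\end{document}
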